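# Completeness of the Cauchy completion of a generalized Bosbach state

Claude

*Autonomous unpublished manuscript*

**Abstract.** Georgescu and Mureşan attach an algebra Ãₛ of classes of Cauchy sequences to each order-preserving type I state s: A → L, where L is a Cauchy complete residuated lattice. We show that Ãₛ need not be complete. Iterating the construction gives a complete algebra with the full universal property, and the number of iterations needed can be any ordinal up to and including ω₁. For an MV-algebra L, one step suffices for all states exactly when L has a diagonal property. For arbitrary L, the same criterion is exact for the wider class of L-filters, but not for states.

## 1. Introduction

### Definitions

Residuated lattices are bounded, commutative and integral. We write xy for the product and x↔y = (x→y)∧(y→x). Fix a nontrivial residuated lattice L. A *gauge* is an increasing sequence in L with supremum 1.

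Let A be a residuated lattice and let s: A → L be order-preserving, with s(0)=0 and s(1)=1. We call s

- an *L-filter* if s(a)s(b) ≤ s(ab) for all a, b;
- a *state* if s(a→b) = s(a)→s(a∧b) for all a, b.

Our states are the order-preserving generalized Bosbach states of type I of [GM]. Every state is an L-filter, since s(b) ≤ s(a→ab) = s(a)→s(ab).

A *pair* (A,s) is a residuated lattice with an L-filter. It is *faithful* if s(a)=1 implies a=1. Put ρ(a,b) = s(a↔b). Following [GP, GM]:

- (aₙ) *converges* to a, written aₙ ⇝ a, if some gauge c satisfies cₙ ≤ ρ(aₙ,a) for all n;
- (aₙ) is *Cauchy* if some gauge c satisfies cₙ ≤ ρ(aₙ,aₖ) whenever n ≤ k.

A pair is *complete* if every Cauchy sequence converges. The lattice L is *Cauchy complete* if the pair (L,id) is complete.

### Previous results

Let L be Cauchy complete and let s be a state. The main theorem of Georgescu and Mureşan [GM, Theorem 6.21] (see also [CGM]) gives a faithful state on the algebra Ãₛ of classes of Cauchy sequences. It shows that every state-preserving homomorphism from A to an algebra with a complete faithful state extends to Ãₛ. This generalizes Leuştean's metric completion [Le]. The uniqueness question left open in [GM] was settled by Zhou and Zhao [ZZ]. Completions for Riesz space-valued states are studied in [Dv].

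The extension property does not say that Ãₛ is itself complete. In [GM], completeness is proved only when L is the standard MV-algebra [0,1].

There are related results in other settings. A diagonal property characterizes the complete Boolean algebras whose sequential topology is Fréchet [BGJ]. The recent paper [V] uses a diagonal property to characterize the ordered vector spaces E for which all E-valued metric spaces have completions. Both results concern arbitrary subsets or arbitrary metric spaces. They do not give necessity for the much more restricted distances that come from states. Long hierarchies are known for countable Boolean operations [Mi] and for order adherences of solid sets [O].

### New results

Define an increasing chain of faithful pairs $(A_\alpha,s_\alpha)$ by

$$A_0=A/\ker s,\qquad A_{\alpha+1}=\widetilde{A_\alpha},\qquad A_\lambda=\bigcup_{\alpha<\lambda}A_\alpha\quad(\lambda\text{ a limit}),$$

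where ker s = s⁻¹(1). Thus A₁ ≅ Ãₛ. Let ι: A → A₀ be the quotient map. The *length* ℓ(A,s) is the least α for which $A_\alpha$ is complete.

For a subset X of a pair, cl X denotes the set of limits of sequences in X. Its iterates $\mathrm{cl}^\alpha X$ are defined by taking unions at limit ordinals.

**Theorem A.** *Let L be Cauchy complete and let (A,s) be a pair.*

1. *The pair $(\hat A,\hat s)=(A_{\omega_1},s_{\omega_1})$ is faithful and complete. The algebra Â lies in the variety generated by A, and ŝ is a state if s is.*
2. *Let (C,m) be complete and faithful, and let f: A → C be a homomorphism with mf ≥ s. For each α ≤ ω₁ there is a unique homomorphism $f_\alpha:A_\alpha\to C$ with $f_\alpha\iota=f$ and $mf_\alpha\ge s_\alpha$.*
3. *If moreover mf = s, then $mf_\alpha=s_\alpha$, and $f_\alpha$ is an isomorphism onto $\mathrm{cl}^\alpha f(A)$.*

Say that L has the *diagonal property* if for every sequence of gauges c⁰, c¹, … there is a gauge e such that

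$$\forall j,k\ \ \exists n:\quad e_j\le c^k_n. \tag{D}$$

**Theorem B.** *For a Cauchy complete L, consider the following statements.*

- *(a) L has the diagonal property.*
- *(b) Ãₛ is complete for every L-filter s.*
- *(c) Ãₛ is complete for every L-valued state s.*
- *(d) Ãₛ is complete for every faithful L-valued state on the countable atomless Boolean algebra.*

*Then (a) ⇔ (b) ⇒ (c) ⇒ (d). If L is an MV-algebra, all four are equivalent. There is a Cauchy complete Gödel algebra that satisfies (c) but not (a).*

**Theorem C.**

1. *There is a single Cauchy complete Boolean algebra L such that every ordinal α ≤ ω₁ is the length of a faithful L-valued state.*
2. *On the countable atomless Boolean algebra, every countable successor ordinal is the length of a faithful state with values in the Cohen algebra. Length ω₁ occurs with values in $\mathcal P(2^{\mathbb N})$.*

Theorem A contains the extension theorem of [GM] and the uniqueness of the extension. By A(3), if Ãₛ is incomplete, then A has no state-preserving homomorphism f into a complete faithful pair C with cl f(A) = C. So no other one-step construction can succeed where Ãₛ fails.

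Transfinite iteration of a Cauchy construction is a standard device (compare [Ba]), and (a) ⇒ (b) is the usual diagonal argument. The main work lies in the implication (d) ⇒ (a) for MV-algebras and in the exact lengths.

## 2. The completion

### Basic facts

Multiplication preserves existing joins, so the termwise product of two gauges is a gauge. The standard inequalities for ↔ give, in every pair,

$$\rho(a,b)\rho(b,c)\le\rho(a,c),\qquad \rho(a,a')\rho(b,b')\le\rho(a*b,a'*b') \tag{1}$$

for each basic binary operation ∗. Since ρ(a,1) = s(a), the first inequality also gives

$$\rho(a,b)\le s(a)\leftrightarrow s(b). \tag{2}$$

Hence convergent sequences are Cauchy, and limits in faithful pairs are unique. The operations and the map s preserve convergent sequences and Cauchy sequences. In particular, cl of a subalgebra is a subalgebra. In a faithful pair, such as (L,id), limits preserve equations and inequalities.

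If L has countable joins, it is Cauchy complete. Indeed, let (xₙ) be Cauchy with gauge c and put x = ⋁ₙ cₙxₙ. Then cₖxₖ ≤ x and cₖx = ⋁ₙ cₖcₙxₙ ≤ xₖ, so xₙ ⇝ x.

**From now on L is Cauchy complete.**

In [GM] the Cauchy condition is also written as limₙ limₖ ρ(aₙ,aₖ) = 1. Our condition implies this one by the facts above. Conversely, suppose the n-th inner limit is at least cₙ, for a gauge c, and is witnessed by a gauge gⁿ. Then ρ(aₙ,aₖ) ≥ cₙgⁿₖ. By (1), the gauge $j\mapsto\bigvee_{n\le j}(c_ng^n_j)^2$ witnesses our condition.

For any pair, ker s is a filter, and by (2) s induces a faithful L-filter on A/ker s. The Cauchy sequences of A form a subalgebra of $A^{\mathbb N}$. On it, (aₙ) ↦ lim s(aₙ) is an L-filter, and it is a state if s is. Its faithful quotient is the pair (Ãₛ, s̃) of [GM].

Constant sequences give a homomorphism φ: A → Ãₛ with s̃φ = s, which is injective if s is faithful. If (aₙ) is Cauchy with gauge c, then ρ(φ(aₖ),[(aₙ)]) = limₙ ρ(aₖ,aₙ) ≥ cₖ. Thus

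$$\varphi(a_k)\rightsquigarrow[(a_n)]. \tag{3}$$

### Proof of Theorem A

(1) Faithfulness, the state identity, and membership in the variety generated by A pass through each successor step and each union. A Cauchy sequence in $A_{\omega_1}$ lies in some $A_\alpha$ with α < ω₁. By (3) it converges in $A_{\alpha+1}$.

(2) The inequality mf ≥ s gives ρ(fa,fb) ≥ ρ(a,b). So f preserves Cauchy sequences, their equivalence, and limits. Since C is faithful, f factors uniquely through A₀. Given $f_\alpha$, put

$$f_{\alpha+1}([(a_n)])=\lim_n f_\alpha(a_n).$$

This is a well-defined homomorphism extending $f_\alpha$, and

$$mf_{\alpha+1}([(a_n)])=\lim_n mf_\alpha(a_n)\ge\lim_n s_\alpha(a_n)=s_{\alpha+1}([(a_n)]).$$

Any competing extension agrees with $f_\alpha$ on $A_\alpha$ and preserves limits, so it equals $f_{\alpha+1}$ by (3). At limit ordinals take unions.

(3) If mf = s, equality persists in this induction. So $f_\alpha$ preserves ρ and is injective. A sequence in its image converges in C exactly when it is the image of a Cauchy sequence. Hence the image of $f_{\alpha+1}$ is cl of the image of $f_\alpha$. ∎

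The hypothesis on L is necessary. Suppose (L,id) maps to a complete pair (C,m) by a homomorphism f with mf = id. For a Cauchy sequence (xₙ) in L we have f(xₙ) ⇝ y for some y, and then xₙ ⇝ m(y) by (2).

**Lemma 1.** *Let A be a subalgebra of a pair (C,m), and let s = m|A.*

1. *If C is complete and faithful, then ℓ(A,s) is the least α with $\mathrm{cl}^{\alpha+1}A=\mathrm{cl}^\alpha A$.*
2. *For arbitrary C, if Ãₛ is complete then cl²A = cl A.*

*Proof.* Part 1 follows from A(3). For part 2, let f: C → Ĉ be the canonical map. By A(3), cl f(A) ≅ Ãₛ is complete, so cl²f(A) = cl f(A). If x ∈ cl²A, then f(x) ∈ cl f(A). Since f preserves ρ, it follows that x ∈ cl A. ∎

## 3. The criterion for L-filters

The implications (b) ⇒ (c) ⇒ (d) of Theorem B are trivial.

**Proof of (a) ⇒ (b).** It suffices to show that A₂ = A₁. Let x ∈ A₂. Choose xₖ ∈ A₁ with xₖ ⇝ x, with gauge d. For each k choose $a_{k,n}\in A_0$ with $a_{k,n}\rightsquigarrow x_k$, with gauge cᵏ. By (D) there are a gauge e and integers nₖ with $e_k\le c^k_{n_k}$. Then $\rho(a_{k,n_k},x)\ge e_kd_k$, so x ∈ cl A₀ = A₁. ∎

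**Proof of (b) ⇒ (a).** If every gauge is eventually 1, then (D) is trivial. Otherwise fix a gauge d with dₖ < 1 for all k. Let gauges cᵏ be given.

On X = ℕ × (ℕ ∪ {∞}) define weights v(k,n) = cᵏₙ and v(k,∞) = dₖ. Call E ⊆ X *small* if E ∩ (ℕ×ℕ) meets only finitely many columns {k}×ℕ. Put

$$\nu(E)=\bigwedge_{x\in E}v(x)\quad\text{if }E\text{ is small},\qquad \nu(E)=0\quad\text{otherwise}.$$

The meet reduces to a finite one, because gauges are increasing. We have ν(∅)=1, ν(X)=0 and ν(E∪F) = ν(E)∧ν(F). So m(E) = ν(X∖E) is an L-filter on 𝒫(X), with ρ(E,F) = ν(E△F).

Let A be the subalgebra generated by the sets $U_{k,n}=\{k\}\times[n,\infty]$. For a ∈ A and each k, membership of (k,n) in a agrees with membership of (k,∞) for all large n. This holds for the generators and is preserved by Boolean operations.

Now $U_{k,n}\rightsquigarrow\{(k,\infty)\}$ with gauge cᵏ. The finite sets {(i,∞) : i<k} therefore lie in cl A, and they converge to Z = ℕ×{∞} with gauge d. By (b) and Lemma 1, Z ∈ cl A. So there are aᵢ ∈ A and a gauge e with eᵢ ≤ ν(aᵢ△Z).

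Fix j and k. Since dₖ < 1, there is i ≥ j with eᵢ ≰ dₖ. This forces (k,∞) ∈ aᵢ. Hence (k,n) ∈ aᵢ∖Z for some finite n, and eⱼ ≤ eᵢ ≤ cᵏₙ. ∎

## 4. The criterion for MV-valued states

The L-filter of Section 3 need not be a state. To prove (d) ⇒ (a) we must encode countably many gauges in one additive measure of bounded total mass.

By Mundici's theorem [Mu], an MV-algebra L is the interval [0,u] of an abelian lattice-ordered group H, with x→y = u∧(u−x+y). Then x↔y = u−|x−y|.

A *null sequence* is a decreasing sequence in H with infimum 0. A sum of two null sequences is null. The gauges are exactly the sequences (u−pₙ) with (pₙ) a null sequence in [0,u].

By a *measure* we mean a finitely additive map from a Boolean algebra to H⁺. A measure μ of total mass u is a state, since μ(a→b) = u−μ(a)+μ(a∧b). For such a state, ρ(a,b) = u−μ(a△b).

The next lemma is a form of the classical extension of a valuation to the Boolean envelope of a distributive lattice.

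**Lemma 2.** *There are a Stone space Y, a bounded lattice homomorphism x ↦ [x] from L to Clop(Y), and a measure λ on Clop(Y) such that λ([x]∖[y]) = (x−y)⁺.*

*Proof.* Embed H in a product of totally ordered abelian groups Hᵢ. Let Rᵢ be the Boolean algebra of finite unions of intervals [a,b) in [0,uᵢ), with its Hᵢ-valued length. In ∏Rᵢ put [x] = ([0,xᵢ))ᵢ, and let λ be coordinatewise length.

Let R be the subalgebra generated by the elements [x]. Every element of R is a finite disjoint union of differences [x]∖[y], and such a difference has length (x−y)⁺ ∈ H. So λ is H⁺-valued on R. Take Y to be the Stone space of R. ∎

### Proof of (d) ⇒ (a)

For each k let $(p_{k,n})_n$ be a null sequence in [0,u]. We need a null sequence (qⱼ) in [0,u] such that for all j, k some n satisfies $p_{k,n}\le q_j$.

We may assume $p_{k,0}=u$. If every null sequence in [0,u] is eventually 0, take qⱼ = 0. Otherwise fix a strictly decreasing null sequence (dᵢ) in [0,u].

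**Claim.** *For each r ∈ ℕ there is a null sequence $(e^r_j)_j$ such that for all j, k some n satisfies $p_{k,n}\le d_r+2e^r_j$.*

Given the claim, put

$$q_j=u\wedge\bigwedge_{r\le j}(d_r+2e^r_j).$$

This sequence decreases. Any lower bound of it lies below every dᵣ, so it is null. For given j and k, the largest of the integers n supplied for r = 0,…,j satisfies $p_{k,n}\le q_j$. It remains to prove the claim, so fix r.

**Step 1: a countable algebra.** Let $Q=\mathbb N^{<\mathbb N}$ and $K=Q\cup\mathbb N^{\mathbb N}$. For t ∈ Q let Kₜ be the cone of all elements of K extending t. Write tn for t followed by n. Let A be the field of subsets of K generated by the cones.

Every nonempty a ∈ A contains a cone. To see this, take z ∈ a. Let t = z if z is finite, and let t be a sufficiently long initial segment of z otherwise. Then $K_{tn}\subseteq a$ for all large n. Hence A is countable and atomless, and each of its nonempty members meets Q.

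For y ∈ Y put

$$g_k(y)=\sup\{n:y\in[p_{k,n}]\}\in\mathbb N\cup\{\infty\}.$$

Let θ(y) ∈ K be the sequence g₀(y), g₁(y), …, cut off just before its first infinite term if there is one. The set

$$\theta^{-1}(K_t)=\bigcap_{k<|t|}\big([p_{k,t(k)}]\setminus[p_{k,t(k)+1}]\big)$$

is clopen. So π = θ⁻¹ is a Boolean homomorphism A → Clop(Y).

**Step 2: a faithful state.** Enumerate Q = {t₀,t₁,…} without repetition. For E ⊆ Q put

$$w(E)=\lim_N\sum_{i<N,\ t_i\in E}(d_{r+i}-d_{r+i+1}).$$

The partial sums lie in [0,u], and those from the N-th on differ by at most $d_{r+N}$. So the limit exists by Cauchy completeness.

The map w is a measure with w(Q) = dᵣ and w({t}) > 0 for every t. If E misses $t_0,\dots,t_{N-1}$, then $w(E)\le d_{r+N}$. Hence (w(Eₙ)) is null whenever the sets Eₙ decrease to ∅.

On C = Clop(Y) × 𝒫(Q) define

$$\mu(U,E)=\lambda(U\setminus[d_r])+w(E).$$

This measure has total mass u, so it is a state. Identify A with a subalgebra of C by a ↦ (πa, a∩Q). Every nonempty member of A has nonzero measure, so μ|A is faithful. By (d) and Lemma 1, cl²A = cl A in C.

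**Step 3: approximating (∅,Q).** For t ∈ Q put $a_{t,n}=K_t\setminus\bigcup_{i<n}K_{ti}$. Then $\pi(a_{t,n})\subseteq[p_{|t|,n}]$, and the sets $a_{t,n}\cap Q$ decrease to {t}. Therefore $a_{t,n}\rightsquigarrow(\emptyset,\{t\})$.

It follows that (∅,F) ∈ cl A for every finite F ⊆ Q, and so (∅,Q) ∈ cl²A = cl A. Thus there are aⱼ ∈ A and a null sequence (eⱼ) with

$$\lambda(\pi a_j\setminus[d_r])+w(Q\setminus a_j)\le e_j. \tag{4}$$

Each t ∈ Q belongs to aⱼ for all large j. Otherwise w({t}) > 0 would be a lower bound of (eⱼ).

**Step 4: averaging.** Fix j and k, and consider the compact set $Z=\bigcap_n[p_{k,n}]$. For y ∈ Z we have gₖ(y) = ∞, so θ(y) ∈ Q. Hence the continuous indicator functions $1_{\pi a_i}$ tend to 1 pointwise on Z.

By the Riesz representation theorem and dominated convergence, they tend to 1 weakly in the real Banach space C(Z). By Mazur's theorem, 1 lies in the norm closure of the convex hull of those with i ≥ j. Taking rational coefficients, we obtain N ≥ 1 and indices $i_1,\dots,i_N\ge j$, possibly repeated, such that

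$$2\sum_{l=1}^N1_{\pi a_{i_l}}\ge N\quad\text{on }Z.$$

If Z is empty, any choice of indices works.

The set where this inequality holds is clopen in Y. By compactness it contains $[p_{k,n}]$ for some n. So

$$N\cdot1_{[p_{k,n}]}\le 2\sum_{l=1}^N1_{\pi a_{i_l}}\quad\text{on }Y.$$

Both sides are constant on each atom W of a finite subalgebra of Clop(Y). Multiply their values on W by λ(W∖[dᵣ]), sum over W, and apply (4). This gives

$$N(p_{k,n}-d_r)^+\le2\sum_{l=1}^N e_{i_l}\le2Ne_j.$$

In a lattice-ordered group, Nx ≥ 0 implies x ≥ 0. Hence $p_{k,n}\le d_r+2e_j$, which proves the claim with $e^r=e$. ∎

### Consequences

Let 𝔟 be the least size of a family in $\mathbb N^{\mathbb N}$ that is unbounded under eventual domination.

**Corollary 3.**

1. *If L is a Cauchy complete chain, then Ãₛ is always complete. This includes [0,1] with any left-continuous t-norm.*
2. *If L is a complete Boolean algebra, then Ãₛ is complete for all states if and only if L is (ω,ω)-weakly distributive and satisfies the 𝔟-chain condition.*
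3. *For the MV-algebra $L=[0,1]^\kappa$, the algebra Ãₛ is complete for all states if and only if κ < 𝔟. For κ = ω₁ this statement is independent of ZFC.*

*Proof.* (1) Either every gauge is eventually 1, or some gauge e has all its terms below 1. In the second case every gauge eventually exceeds each eⱼ. So (D) holds.

For (2) and (3), note that (D) is equivalent to the following condition: for all gauges cᵏ there are nₖ with $\lim_k c^k_{n_k}=1$. It clearly follows from (D), and applying it to the product gauges c⁰c¹⋯cᵏ gives (D). By [BGJ, Lemma 3.5], a complete Boolean algebra satisfies this condition exactly when it has the two properties in (2).

For (3) we repeat the well-known computation. If κ < 𝔟, choose (nₖ) eventually dominating all the functions k ↦ min{n : cᵏₙ(x) ≥ 1−2⁻ᵏ}, for x ∈ κ. If κ ≥ 𝔟, take an unbounded family $(f_x)_{x\in\kappa}$ and let cᵏₙ be the indicator of {x : fₓ(k) ≤ n}. Then no choice of (nₖ) works. Finally, 𝔟 > ω₁ is independent of ZFC. ∎

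## 5. All lengths occur

In this section every state is the inclusion of a Boolean subalgebra, so Lemma 1 computes its length. In a complete Boolean algebra, aₙ ⇝ a means lim inf aₙ = lim sup aₙ = a.

The *Cohen algebra* ℂ is the regular open algebra of the Cantor space. It is the unique atomless complete Boolean algebra with a countable dense subset.

We use the Boolean form of a classical fact about sets that are both $F_\sigma$ and $G_\delta$.

**Lemma 4.** *Let P be a subalgebra of a complete Boolean algebra. Suppose $b=\bigvee_{i\in\mathbb N}F_i$ and $\neg b=\bigvee_{i\in\mathbb N}F'_i$, where each Fᵢ and F′ᵢ is a countable meet of elements of P. Then b ∈ cl P.*

*Proof.* Choose sequences in P with $F_{i,n}\downarrow F_i$ and $F'_{i,n}\downarrow F'_i$. Put

$$a_n=\bigvee_{i\le n}\Big(F_{i,n}\wedge\bigwedge_{l<i}\neg F'_{l,n}\Big).$$

For fixed i, the i-th term converges to Fᵢ, so lim inf aₙ ≥ b. For fixed l we have $a_n\wedge F'_l\le F'_l\wedge\bigvee_{i\le l}F_{i,n}$, and the right side decreases to 0. So lim sup aₙ ≤ b. ∎

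In particular, the clopen algebra of the Cantor space has length 1 in ℂ.

### Countable successor lengths

Fix a countable ordinal δ ≥ 1. We construct a countable atomless subalgebra of ℂ of length δ+1. The lower bound is a rank argument in the spirit of Steel [St] and Miller [Mi].

**The tree.** Build a well-founded tree $T\subseteq\mathbb N^{<\mathbb N}$ with a height function h whose values are 0 or successor ordinals. The root has height δ+1, and nodes of height 0 are leaves. A node t of height γ+1 has children tn, for n ∈ ℕ, with heights assigned as follows:

- if γ is 0 or a successor, all children have height γ;
- if γ is a limit, their heights are successor ordinals strictly increasing to γ.

Put $T_\beta=\{t:h(t)\le\beta\}$. By construction,

$$h(t)>\beta+1\ \Longrightarrow\ t\text{ has only finitely many children in }T_\beta. \tag{5}$$

**The space.** Let G be the additive group of all x: T → ℤ/2 such that, for every non-leaf t, x(tn) = x(t) for all but finitely many n. For finite S ⊆ T, let S⁺ consist of the members of S and their children. Put

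$$N(x,S)=\{y\in G:\ y|S^+=x|S^+\}.$$

These sets form a countable clopen base for a Hausdorff topology on G.

Changing x at finitely many leaves gives another element of G. Since δ ≥ 1, each S⁺ omits some leaf, so G has no isolated points. Its regular open algebra B is therefore isomorphic to ℂ.

For finite R ⊆ T, let $x^R$ agree with x on the members of R and all their descendants, and vanish elsewhere. A node outside this region has only finitely many children inside it, since any such child belongs to R. Hence

$$x^R\in G,\qquad x^R\in N(x,R),\qquad\text{and } x^R\text{ vanishes off }T_\beta\text{ if }R\subseteq T_\beta. \tag{6}$$

Let bₜ = {x ∈ G : x(t)=1}, and let A ⊆ B be generated by the bₜ with t a leaf. These generators are independent, so A is countable and atomless. Write $A^\beta=\mathrm{cl}^\beta A$.

**Upper bound: $A^{\delta+1}=B$.** For a non-leaf t, the clopen sets {x : x(ti)=x(t) for all i ≥ n} increase with n and cover G. They form a gauge witnessing $b_{tn}\rightsquigarrow b_t$. By induction, $b_t\in A^{h(t)}$. In particular, $b_t\in A^\delta$ for every t other than the root.

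The value at the root is determined by the values at its children. So each N(x,S) is a countable intersection of sets bₜ and their complements, with t different from the root. Being clopen, it is also their meet in B. Every element of B is a countable join of sets N(x,S). Lemma 4 now gives $\mathrm{cl}\,A^\delta=B$.

**Lower bound: $A^\delta\ne B$.** Call an element of B *β-open* if it is a join of sets N(x,R) with $R\subseteq T_\beta$. We first prove:

$$\text{if }\neg f\text{ is }\beta\text{-open, then }f\text{ is }(\beta+1)\text{-open}. \tag{7}$$

Let x ∈ f and choose S with N(x,S) ⊆ f. Let S′ consist of $S\cap T_{\beta+1}$ together with all children in $T_\beta$ of nodes of $S\setminus T_{\beta+1}$. By (5), S′ is a finite subset of $T_{\beta+1}$. Moreover $S^+\cap T_\beta\subseteq(S')^+$. It suffices to show that N(x,S′) ⊆ f.

Suppose not. Since f is regular open, N(x,S′) meets ¬f. Since ¬f is β-open, there are z ∈ N(x,S′) and a finite $R\subseteq T_\beta$ with N(z,R) ⊆ ¬f. Put

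$$y=x+(z-x)^R.$$

By (6), y ∈ N(z,R), and y agrees with x off $T_\beta$. It also agrees with x on $S^+\cap T_\beta$, because z does. So y ∈ N(x,S) ⊆ f, a contradiction. This proves (7).

Next, every element of $A^\beta$ is β-open, by induction on β. The zero and limit cases are immediate. For the successor case, let aₙ ⇝ a with $a_n\in A^\beta$. Then a = ⋁ₙ fₙ, where $f_n=\bigwedge_{i\ge n}a_i$. Each $\neg f_n=\bigvee_{i\ge n}\neg a_i$ is β-open, so a is (β+1)-open by (7).

Finally, $b_{\rm root}$ is nonempty, since it contains the constant function 1. It contains no N(x,R) with $R\subseteq T_\delta$, because $x^R$ vanishes at the root. So it is not δ-open and does not lie in $A^\delta$. The length is therefore exactly δ+1.

### Length ω₁ on a countable algebra

Let A be the clopen algebra of the Cantor space, included in $\mathcal P(2^{\mathbb N})$. Convergence here is pointwise, so $\mathrm{cl}^{\omega_1}A$ is the Borel σ-algebra. By induction, each $\mathrm{cl}^\beta A$ with β < ω₁ lies in a countable level of the Borel hierarchy. By Lebesgue's theorem [Ke, Theorem 22.4], no such level contains all Borel sets. The length is ω₁, and Theorem C(2) is proved.

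### One codomain for all ordinals

For a nontrivial Cauchy complete residuated lattice M, let M\* be the subalgebra of $M^{\omega_1}$ consisting of the functions that are constantly 0 or constantly 1 off a finite set.

**Lemma 5.** *The algebra M\* is Cauchy complete. In it, xₙ ⇝ x if and only if the convergence holds in each coordinate and there is a finite set F such that xₙ = x off F for all large n.*

*Proof.* We claim that an increasing sequence (cₙ) is a gauge exactly when each coordinate is a gauge and some cₙ equals 1 off a finite set. Sufficiency is clear.

For necessity, suppose coordinate i has an upper bound v < 1. Then the function equal to v at i and to 1 elsewhere bounds (cₙ). If every cₙ were 0 off a finite set, some coordinate would be identically 0, since ω₁ is uncountable. This proves the claim.

The description of convergence follows. Likewise, a Cauchy sequence is Cauchy in each coordinate and is eventually constant off one finite set. Hence it converges. ∎

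**Proof of Theorem C(1).** Take L = ℂ\* and let α ≤ ω₁. For i < α choose a subalgebra Bᵢ ⊆ ℂ of length i+1. For α ≤ i < ω₁ put Bᵢ = {0,1}. Let A = L ∩ ∏ᵢBᵢ.

Each element of L has only finitely many coordinates outside {0,1}. So Lemma 5 and induction give

$$\mathrm{cl}^\beta A=L\cap\prod_i\mathrm{cl}^\beta B_i .$$

This algebra is closed under limits exactly when β ≥ i+1 for all i < α, that is, when β ≥ α. Its length is α. ∎

## 6. The Gödel counterexample

We prove the last assertion of Theorem B. Let M be [0,1] with the Gödel t-norm, and let L = M\*. This is a Cauchy complete Gödel algebra.

**L fails (D).** For k < ω let cᵏₙ equal 1−2⁻ⁿ at coordinate k and 1 elsewhere. Every gauge e has a term eⱼ that equals 1 off a finite set, and hence at some coordinate k < ω. Then eⱼ ≰ cᵏₙ for every n.

**L satisfies (c).** First, every state s: A → L is a homomorphism. The inequalities

$$s(a)\wedge s(b)\le s(ab)\le s(a\wedge b)\le s(a)\wedge s(b)$$

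show that s preserves products and meets. The state identity then shows that it preserves →. The term ((a→b)→b) ∧ ((b→a)→a) lies above a∨b in A and computes the join in L. Hence s(a∨b) ≤ s(a)∨s(b), and s preserves joins.

By A(3), it now suffices to prove cl²P = cl P for every subalgebra P of L.

In M, a sequence converging to a value below 1 is eventually constant, because x↔y = min(x,y) for x ≠ y. By Lemma 5, every convergent sequence in L is therefore eventually below its limit.

Let xₖ ⇝ x with gauge d, and let $x_{k,n}\rightsquigarrow x_k$ with gauge cᵏ, where $x_{k,n}\in P$. After deleting initial terms, we may assume $x_{k,n}\le x_k\le x$. Put

$$y_j=\bigvee_{k,n\le j}x_{k,n}\in P.$$

The sequence yⱼ↔x = x→yⱼ is increasing, and its j-th term is at least dₖcᵏₙ for all k, n ≤ j. Any upper bound of it is therefore at least every dₖ, so it is a gauge. Thus yⱼ ⇝ x and x ∈ cl P. ∎

In particular, "MV-algebra" cannot be replaced by "BL-algebra" in Theorem B. We do not have an intrinsic characterization of (c) for arbitrary L.
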